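\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Logarithmically supercritical Navier-Stokes: a short proof]{A short proof of global regularity for a logarithmically supercritical Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Navier-Stokes system on $\R^d$, $d \geq 3$, with the Laplacian replaced by $-D^2$, where $D$ is a Fourier multiplier with symbol $m \geq 0$. A theorem of Tao asserts global regularity when $m(\xi) \geq |\xi|^{(d+2)/4}/g(|\xi|)$ at high frequencies, with $g$ non-decreasing and $\int_1^\infty \frac{ds}{s g(s)^4} = \infty$. We give a short and elementary proof, by taking absolute values in Duhamel's formula on the Fourier side and integrating against a non-increasing function of time. No further condition on $g$ is needed.
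\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d \geq 3$, and let $D$ be the Fourier multiplier with a non-negative symbol\footnote{As usual $m$ is tacitly measurable and even, so that $D$ preserves real-valued functions. We impose no upper bound on $m$. If $m$ grows faster than every polynomial, then $D^2 u_0$ may be undefined; in that case one reads \eqref{ns} in Duhamel form, and smoothness in time refers to $t>0$.} $m$. We study the initial value problem
\begin{equation}\label{ns}
\partial_t u + (u \cdot \nabla) u = -D^2 u - \nabla p, \qquad \nabla \cdot u = 0, \qquad u(0) = u_0
\end{equation}
for a velocity $u: [0,\infty) \times \R^d \to \R^d$ and a pressure $p$. The choice $m(\xi) = |\xi|$ gives the Navier-Stokes equations. For the stronger dissipation $m(\xi) = |\xi|^{(d+2)/4}$ the energy is scale-invariant, and global regularity is classical \cite{lions}. Tao \cite{tao} found that one can go a little below this threshold:

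\begin{theorem}[Tao]\label{main}
Let $g: (0,\infty) \to (0,\infty)$ be non-decreasing, with
\begin{equation}\label{osgood}
\int_1^\infty \frac{ds}{s g(s)^4} = \infty,
\end{equation}
and assume that for some $R \geq 1$ one has
\begin{equation}\label{lower}
m(\xi) \geq |\xi|^{(d+2)/4}/g(|\xi|) \quad \text{whenever } |\xi| \geq R.
\end{equation}
Then \eqref{ns} has a global smooth solution for every divergence-free $u_0 \in C^\infty_c(\R^d;\R^d)$.
\end{theorem}

The model case is
\begin{equation}\label{model}
m(\xi) = |\xi|^{(d+2)/4}/\log^{1/4}(2+|\xi|^2).
\end{equation}

The proof in \cite{tao} absorbs the nonlinear terms of an $H^k$ energy estimate into the dissipation, with the help of the Sobolev and Gagliardo-Nirenberg inequalities; see \cite{wu}, \cite{tyz} for extensions to magnetohydrodynamics. The shortest earlier argument that we know of is due to Cheskidov and Shvydkoy \cite[\S 6]{cs}. It treats the symbol \eqref{model} in three dimensions, using a dissipation wavenumber and a trilinear Littlewood-Paley estimate from their previous work. Barbato, Morandin and Romito \cite{bmr}, by a considerably longer analysis of a shell model, replaced $g^4$ by $g^2$ in \eqref{osgood}, under the additional hypothesis that $s^{(d+2)/4}/g(s)$ is eventually non-decreasing.

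In this note we prove Theorem \ref{main} without any absorption argument, Littlewood-Paley theory, or $L^p$ embedding and interpolation inequalities. We drop the dissipation from the $H^k$ estimate altogether. What remains is the bound familiar from the Euler equations, $\|u(t)\|_{H^k} \leq N(t)$, where $\partial_t \log N$ is a multiple of $X := \int_{\R^d} |\xi| |\hat u|\,d\xi$. When $g=1$, Duhamel's formula and Hardy's inequality bound $\int_0^T X\,dt$ directly by the energy dissipation. For general $g$ the same computation goes through with the weight $g(N(t))^{-4}$ inserted, because this weight is non-increasing in time. The result is a bound on $\int_{N(0)}^{N(T)} \frac{ds}{s g(s)^4}$.

The individual ingredients are well known. Cutting off at a frequency determined by a high Sobolev norm, and finishing by separation of variables, are taken from \cite{tao} (compare \cite{bkm}). Majorising the equation by one for $|\hat u|$ is a standard device, see e.g. \cite{ms}; Lei and Lin \cite{ll} used it to control $\int X\,dt$ for small Navier-Stokes data. Passing from $L^2_t$ bounds to $L^1_t$ bounds of almost Lipschitz type by parabolic smoothing goes back at least to Chemin and Lerner \cite{cl}. What appears to be new is their combination through the monotone weight.

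\begin{remark}
The high-frequency estimate in \cite{tao} uses the bound $1+m(\xi) \geq c N^{(d+2)/4}/g(N)$ for all $|\xi| > N$, and the theorem is quoted in \cite{bmr} with the additional hypothesis mentioned above. Neither is a consequence of \eqref{osgood} and \eqref{lower}. For example, put $s_0 := 1$, $s_{j+1} := s_j \exp(e^{4s_j})$, and $g := e^{s_j}$ on $[s_j,s_{j+1})$. Each of these intervals contributes $1$ to \eqref{osgood}, yet $s_j^{(d+2)/4}/g(s_j) \to 0$. Our argument invokes \eqref{lower} only for $|\xi| \leq N(t)$, and so it covers such $g$ as well.
\end{remark}

\section{Proof of theorem}

We use the unitary Fourier transform, and write $\langle \xi \rangle := (1+|\xi|^2)^{1/2}$ and $\|u\|_{H^k} := \| \langle \xi \rangle^k \hat u \|_{L^2}$. Set $k := 2d$. Constants $C$ may depend on $d$, $R$, $g(1)$ and $\|u_0\|_{H^k}$, but not on time.

As in \cite{tao}, we start from the classical local theory (see \cite{kato} or \cite[Chapter 3]{mb}; the dissipation enters only through its sign). It provides a smooth solution on a maximal interval $[0,T_*)$, continuous in time with values in every $H^s$, whose $H^k$ norm is unbounded if $T_* < \infty$. This solution obeys the energy identity
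\begin{equation}\label{energy}
\|u(T)\|_{L^2}^2 + 2 \int_0^T \|Du\|_{L^2}^2\,dt = \|u_0\|_{L^2}^2 \qquad (0 \leq T < T_*).
\end{equation}
Put
$$ f := |\hat u|, \qquad X(t) := \int_{\R^d} |\xi| f\,d\xi, \qquad Y(t) := \int_{\R^d} |\xi|^{1+d/2} f^2\,d\xi. $$

We need two standard inequalities, whose proofs we recall. The first is the $H^k$ estimate
\begin{equation}\label{hk}
\|u(t)\|_{H^k} \leq N(t) := (1+\|u_0\|_{H^k}) \exp\Big( C_0 \int_0^t X(s)\,ds \Big),
\end{equation}
where $C_0>0$ depends only on $d$. Indeed, by the mean value theorem
$$ \big| \langle \eta+\zeta \rangle^k - \langle \zeta \rangle^k \big|\, |\zeta| \leq C \big( \langle \eta \rangle^k |\zeta| + |\eta| \langle \zeta \rangle^k \big), $$
so by Young's inequality $L^1 * L^2 \subset L^2$, the commutator $[\langle \nabla \rangle^k, u \cdot \nabla] u$ has $L^2$ norm at most $C_0 X \|u\|_{H^k}$. When \eqref{ns} is paired with $u$ in $H^k$, the pressure and the term $(u \cdot \nabla) \langle \nabla \rangle^k u$ drop out by incompressibility, and the dissipation has a favourable sign. Thus $\partial_t \|u\|_{H^k}^2 \leq 2 C_0 X \|u\|_{H^k}^2$, which gives \eqref{hk}.

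The second is the Fourier form of Hardy's inequality (see \cite{sw}),
\begin{equation}\label{hardy}
\int_{\R^d} |\xi|^{1-d/2} (f*f)\,d\xi \leq C Y.
\end{equation}
Since $d \geq 3$, we can fix $\beta$ with $1+d/2 < \beta < d$. By symmetry and the bound $2 f(\eta) f(\zeta) \leq (|\eta|/|\zeta|)^\beta f(\eta)^2 + (|\zeta|/|\eta|)^\beta f(\zeta)^2$, the left side of \eqref{hardy} is at most
$$ \int_{\R^d} |\eta|^\beta f(\eta)^2 \int_{\R^d} |\eta+\zeta|^{1-d/2} |\zeta|^{-\beta}\,d\zeta\,d\eta. $$
The inner integral converges by the choice of $\beta$, and equals $C |\eta|^{1+d/2-\beta}$ by scaling. This proves \eqref{hardy}.

Now for the main argument. As $N \geq 1$, and $N$ and $g$ are non-decreasing, the weight
$$ w(t) := g(N(t))^{-2} $$
is non-increasing and at most $C$. By \eqref{lower},
$$ w(t) |\xi|^{1+d/2} \leq m(\xi)^2 \quad \text{for } R \leq |\xi| \leq N(t). $$
All other frequencies contribute at most $C$ to $X$ and to $Y$. For $|\xi| < R$ this follows from \eqref{energy} and Cauchy-Schwarz. For $|\xi| > N$ it follows from \eqref{hk}, as the contributions are bounded by
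$$ \frac{1}{N} \int_{\R^d} |\xi|^2 f\,d\xi \leq \frac{C \|u\|_{H^k}}{N} \quad \text{and} \quad \frac{1}{N^2} \int_{\R^d} |\xi|^{3+d/2} f^2\,d\xi \leq \frac{\|u\|_{H^k}^2}{N^2} $$
respectively. Consequently
\begin{align}
w X &\leq C + \int_{|\xi| \geq R} |\xi|^{-d/2} m^2 f\,d\xi, \label{wx} \\
w Y &\leq C + \|Du\|_{L^2}^2. \label{wy}
\end{align}

The Fourier transform of $(u \cdot \nabla) u + \nabla p$ at $\xi$ is the orthogonal projection to $\xi^\perp$ of that of $\nabla \cdot (u \otimes u)$, so its magnitude is at most $|\xi| (f*f)$. Duhamel's formula therefore gives, for almost every $\xi$,
$$ f(t) \leq e^{-t m^2} |\hat u_0| + |\xi| \int_0^t e^{-(t-s) m^2} (f*f)(s)\,ds. $$
Multiply by $w(t) m^2$ and integrate over $0 \leq t \leq T$, where $T < T_*$. Because $w$ is non-increasing, $\int_s^T w(t) m^2 e^{-(t-s) m^2}\,dt \leq w(s)$, and Tonelli's theorem yields
\begin{equation}\label{duhamel}
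\int_0^T w m^2 f\,dt \leq w(0) |\hat u_0| + |\xi| \int_0^T w\, (f*f)\,dt.
\end{equation}
Combining these estimates, we find that
\begin{align*}
\int_0^T w^2 X\,dt
&\leq CT + \int_{|\xi| \geq R} |\xi|^{-d/2} \int_0^T w m^2 f\,dt\,d\xi && \text{by \eqref{wx}} \\
&\leq CT + C \|\hat u_0\|_{L^1} + C \int_0^T w Y\,dt && \text{by \eqref{duhamel}, \eqref{hardy}} \\
&\leq C(1+T) && \text{by \eqref{wy}, \eqref{energy}.}
\end{align*}
Since $C_0 X = N'/N$ and $w^2 = g(N)^{-4}$, this says that
\begin{equation}\label{final}
\int_{N(0)}^{N(T)} \frac{ds}{s g(s)^4} \leq C(1+T).
\end{equation}
If $T_*$ were finite, then \eqref{final} and \eqref{osgood} would keep $N$, and hence $\|u\|_{H^k}$, bounded on $[0,T_*)$. Therefore $T_* = \infty$, and Theorem \ref{main} is proved. \qed

\begin{remark}
The proof applies unchanged to divergence-free data lying in every $H^s$. For the symbol \eqref{model}, the inequality \eqref{final} gives $\|u(T)\|_{H^k} \leq \exp \exp (C(1+T))$. Each of \eqref{wx} and \eqref{wy} costs two powers of $g$, so the method does not reach the exponent $2$ obtained in \cite{bmr} for more regular $g$.
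\end{remark}

\begin{thebibliography}{99}

\bibitem{bmr} D. Barbato, F. Morandin, M. Romito, \emph{Global regularity for a slightly supercritical hyperdissipative Navier-Stokes system}, Anal. PDE \textbf{7} (2014), 2009--2027.

\bibitem{bkm} J. T. Beale, T. Kato, A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{cl} J.-Y. Chemin, N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{cs} A. Cheskidov, R. Shvydkoy, \emph{A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range}, J. Math. Fluid Mech. \textbf{16} (2014), 263--273. Section numbers refer to arXiv:1102.1944.

\bibitem{kato} T. Kato, \emph{Nonstationary flows of viscous and ideal fluids in $\R^3$}, J. Funct. Anal. \textbf{9} (1972), 296--305.

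\bibitem{ll} Z. Lei, F. Lin, \emph{Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1297--1304.

\bibitem{lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{mb} A. Majda, A. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{ms} S. Montgomery-Smith, \emph{Finite time blow up for a Navier-Stokes like equation}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3025--3029.

\bibitem{sw} E. M. Stein, G. Weiss, \emph{Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. \textbf{7} (1958), 503--514.

\bibitem{tao} T. Tao, \emph{Global regularity for a logarithmically supercritical hyperdissipative Navier-Stokes equation}, Anal. PDE \textbf{2} (2009), 361--366.

\bibitem{tyz} C. V. Tran, X. Yu, Z. Zhai, \emph{Note on solution regularity of the generalized magnetohydrodynamic equations with partial dissipation}, Nonlinear Anal. \textbf{85} (2013), 43--51.

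\bibitem{wu} J. Wu, \emph{Global regularity for a class of generalized magnetohydrodynamic equations}, J. Math. Fluid Mech. \textbf{13} (2011), 295--305.

\end{thebibliography}

\end{document}
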